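# The exact chromatic profile of locally $b$-partite graphs for $b\ge 3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** A graph is $a$-locally $b$-partite if the common neighbourhood of every $a$-clique is $b$-colourable. Let $b\ge3$ and $\ell=a+b-1$. Illingworth proved that such a graph on $n$ vertices is $(\ell+1)$-colourable if its minimum degree exceeds $(1-\frac1{\ell+1/7})n$. We improve this to the optimal bound $(1-\frac1\ell)n$ and classify the graphs that attain the bound and are not $(\ell+1)$-colourable. This determines the whole chromatic profile for all $a\ge1$ and $b\ge3$. For $b=2$ we construct $5$-chromatic locally bipartite graphs with minimum degree at least $(31/61-o(1))n$. These results answer three questions of Illingworth.

## 1. Introduction

Graphs are finite and simple. For $X\subseteq V(G)$, let $N(X)$ be the common neighbourhood of $X$ and let $G_X=G[N(X)]$, with $G_\varnothing=G$. We write $G+H$ for the join of $G$ and $H$. A *blow-up* replaces each vertex by a non-empty independent set and each edge by a complete bipartite graph.

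A graph $G$ is *$a$-locally $b$-partite* if $G_K$ is $b$-colourable for every $a$-clique $K$. When $a=1$ we say *locally $b$-partite*. Let $\mathcal F_{a,b}$ be the family of these graphs, and put $\ell=a+b-1$. The *chromatic profile* of a family $\mathcal F$ is the sequence

$$\delta_\chi(\mathcal F,k)=\inf\{d:\ \text{every } G\in\mathcal F \text{ with } \delta(G)\ge d|G| \text{ is } k\text{-colourable}\}.$$

Its infimum over $k$ is the *chromatic threshold* of $\mathcal F$.

### Previous results

Turán's theorem gives $\delta_\chi(\mathcal F_{a,b},k)=1-1/(\ell+1)$ for $k\le\ell$. Illingworth [5, Theorems 1.2–1.4] proved that

$$\inf_k\delta_\chi(\mathcal F_{a,b},k)=1-\frac1\ell\qquad(b\ge2),\tag{1}$$

$$\delta_\chi(\mathcal F_{a,b},\ell+1)\le1-\frac1{\ell+1/7}\qquad(b\ge3),\tag{2}$$

$$\delta_\chi(\mathcal F_{a,2},\ell+1)=1-\frac1{\ell+1/3}.\tag{3}$$

The case $(a,b)=(1,2)$ of (1) is due to Łuczak and Thomassé [7] (lower bound) and to Allen, Böttcher, Griffiths, Kohayakawa and Morris [1] (upper bound). Illingworth [6] also proved $\delta_\chi(\mathcal F_{1,2},4)\le6/11$. Hu, Hong, Ma, Liu and Zhang [4] recently identified the extremal graphs for (3) in their work on $(K_r+C_{2k+1})$-free graphs.

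To my knowledge, (2) is the best previous upper bound for $b\ge3$, and $1/2$ is the best previous lower bound for $\delta_\chi(\mathcal F_{1,2},4)$.

### New results

**Theorem 1.** *Let $a\ge1$, $b\ge3$ and $\ell=a+b-1$. Let $G$ be an $a$-locally $b$-partite graph with*
$$\delta(G)\ge\Bigl(1-\frac1\ell\Bigr)|G|.$$
*Then $G$ is $(\ell+1)$-colourable, unless $b=3$ and $G$ is a regular blow-up of $K_{a-1}+\overline{C_9}$.*

*When $b=3$, every regular blow-up of $K_{a-1}+\overline{C_9}$ lies in $\mathcal F_{a,3}$, has chromatic number $\ell+2$, and has degree exactly $(1-1/\ell)|G|$.*

In particular, for $b\ge3$, every locally $b$-partite graph with $\delta(G)>(1-1/b)|G|$ is $(b+1)$-colourable. Theorem 1 and the lower bound in (1) together determine the profile.

**Corollary 2.** *For all $a\ge1$ and $b\ge3$,*
$$\delta_\chi(\mathcal F_{a,b},k)=\begin{cases}1-\dfrac1{\ell+1}&\text{if }k\le\ell,\\[2mm]1-\dfrac1\ell&\text{if }k\ge\ell+1.\end{cases}$$

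Thus the largest possible chromatic number drops from unbounded directly to $\ell+1$ as the relative minimum degree passes $1-1/\ell$. This answers both questions posed in [5].

* Question 5.5 asks whether some locally tripartite graph with $\delta(G)>2|G|/3$ is not $4$-colourable. There is no such graph.
* Question 5.4 asks whether the numbers $\gamma_{1,b}$ defined by $\delta_\chi(\mathcal F_{1,b},b+1)=1-1/(b+\gamma_{1,b})$ are non-increasing. They are: by the Andrásfai–Erdős–Sós theorem [2], (3) and Corollary 2, the sequence is $2/3,\,1/3,\,0,\,0,\dots$

Illingworth [6, §1.2] also asked whether some locally bipartite graph with $\delta(G)>|G|/2$ is not $4$-colourable. Such graphs exist.

**Theorem 3.** *For every integer $t\ge1$ there is a $5$-chromatic locally bipartite graph with $61t+10$ vertices and minimum degree at least $31t$. Hence $\delta_\chi(\mathcal F_{1,2},4)\ge31/61$. More generally, with $\ell=a+1$,*
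$$\delta_\chi(\mathcal F_{a,2},\ell+2)\ge1-\frac1{\ell+1/30}.$$

The exact profile for $b=2$ remains open.

### Method

Let $G$ be locally $k$-partite with large minimum degree. Section 3 shows that a maximum independent set meets every $(k+1)$-clique. Section 4 shows that deleting any independent set with this property leaves a $k$-colourable graph.

From [5] we take the notion of linked pairs (there called dense pairs), the idea of studying them inside a maximum independent set, and the exchange argument in Lemma 4. The example $\overline{C_9}$ is also noted there. The constant $1/7$ in (2) comes from a structural analysis of locally bipartite graphs, which we avoid. The proofs of Theorems 1 and 3 are self-contained.

## 2. Preliminaries

We say that $x$ *misses* $y$ if $xy$ is not an edge. In particular, every vertex misses itself.

**Convention.** In Sections 2–5, $D$ is a fixed positive integer, and in the graphs under consideration every vertex misses at most $D$ vertices. This property passes to induced subgraphs. With $D=|G|-\delta(G)$, the degree hypothesis of Theorem 1 reads $|G|\ge\ell D$.

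We use four elementary facts.

**(F1)** We have $|G_X|\ge|G|-|X|D$. An independent set $I$ has $|I|\le D$, and each $u\in I$ misses at most $D-|I|$ vertices outside $I$. In particular, if $|I|=D$ then $G-I=G_u$ for every $u\in I$.

**(F2)** Let $X\subseteq V(G)$, and suppose each $x\in V(G)$ misses at least $m(x)$ vertices of $X$. By double counting,
$$\sum_{x\in V(G)}m(x)\le|X|D.$$
If equality holds, then each $x$ misses exactly $m(x)$ vertices of $X$, and each vertex of $X$ misses exactly $D$ vertices of $G$.

**(F3)** Let $C$ be a shortest odd cycle in a triangle-free graph $L$, and let $g\ge5$ be its length. Then every vertex of $L$ misses at least $g-2$ vertices of $C$.

Indeed, $C$ has no chord. If a vertex outside $C$ had three neighbours on $C$, they would cut $C$ into three arcs of length at least $2$. One arc would have odd length at most $g-4$, giving a shorter odd cycle.

**(F4)** Every $(k+1)$-colourable graph is locally $k$-partite. If $G$ is locally $k$-partite and $K$ is a $j$-clique with $1\le j\le k+1$, then $G_K$ is $(k+1-j)$-colourable. In particular, the common neighbourhood of a $k$-clique is independent, and every vertex misses some vertex of each $(k+1)$-clique. Colouring one neighbourhood also shows that $G$ has an independent set of size at least $(|G|-D)/k$.

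Two distinct vertices are *$k$-linked* if their common neighbourhood contains a $k$-clique. Such vertices receive the same colour in every $(k+1)$-colouring. In a locally $k$-partite graph they are non-adjacent.

## 3. A maximum independent set meets every $(k+1)$-clique

The first lemma is extracted from the proof of [5, Lemma 4.4].

**Lemma 4.** *Let $k\ge2$ and let $G$ be locally $k$-partite. Suppose some vertex is $k$-linked to both ends of an edge. Then there is a set $X$ of $2k+3$ vertices such that $G[X]$ is not $(k+1)$-colourable and every vertex of $G$ misses at least three vertices of $X$.*

*Proof.* Let $v$ be $k$-linked to both ends of the edge $u_1u_2$, and let $Q_i$ be any $k$-clique in $N(v)\cap N(u_i)$. If $y\in Q_1\cap Q_2$, then a $k$-colouring of $G_y$ gives $v,u_1,u_2$ the same colour, which is impossible. So $Q_1$ and $Q_2$ are disjoint, however they are chosen.

Fix a choice and put $X=Q_1\cup Q_2\cup\{v,u_1,u_2\}$. None of $v,u_1,u_2$ lies in $N(v)$, so $|X|=2k+3$. A $(k+1)$-colouring of $G[X]$ would give $v,u_1,u_2$ the same colour, so none exists.

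Suppose $x$ misses at most two vertices of $X$. Then it misses exactly one vertex $x_i$ of each of the disjoint $(k+1)$-cliques $Q_i\cup\{u_i\}$, and it is adjacent to $v$. Since $x$ also misses a vertex of $Q_i\cup\{v\}$, we have $x_i\in Q_i$. Thus $(Q_i\setminus\{x_i\})\cup\{x\}$ is a $k$-clique in $N(v)\cap N(u_i)$ for $i=1,2$. These two cliques share $x$, a contradiction. ∎

Call a graph *exceptional* if it is a blow-up of $\overline{C_9}$ with $3D$ vertices in which every vertex misses exactly $D$ vertices.

**Lemma 5.** *Let $k\ge3$ and let $G$ be locally $k$-partite with $|G|\ge kD$. If some vertex is $k$-linked to both ends of an edge, then $k=3$ and $G$ is exceptional.*

*Proof.* Take $X$ from Lemma 4. By (F2),
$$3kD\le3|G|\le(2k+3)D.$$
So $k=3$, $|G|=3D$, and equality holds in (F2). Every vertex misses exactly three vertices of $X$, and every vertex of $X$ misses exactly $D$ vertices of $G$.

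The complement of $G[X]$ is therefore $2$-regular on nine vertices, so it is one of $3C_3$, $C_3\cup C_6$, $C_4\cup C_5$ and $C_9$. In the first two cases $G[X]$ is $4$-colourable, contrary to the choice of $X$. In the third, some edge has a $5$-cycle in its common neighbourhood, contrary to (F4). Hence we may identify $X$ with $\mathbb Z_9$ so that, within $X$, the vertex $i$ misses exactly $i-1,i,i+1$.

The neighbours of $i$ in $X$ have a unique partition into three independent sets, namely
$$\{i+2,i+3\},\quad\{i+4,i+5\},\quad\{i+6,i+7\}.\tag{4}$$
Let $x$ be any vertex, and let $M$ be the set of three vertices of $X$ that it misses. For each of the six vertices $i\in X\setminus M$, a $3$-colouring of $G_i$ shows that $M$ contains one of the pairs in (4). A given pair $\{j,j+1\}$ occurs in (4) for only three values of $i$. So $M$ contains two such pairs, and hence consists of three consecutive elements.

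Let $V_i$ be the set of vertices for which $M=\{i-1,i,i+1\}$. These sets partition $V(G)$, and $i\in V_i$. The vertex $i$ misses exactly $V_{i-1}\cup V_i\cup V_{i+1}$, so this set has size $D$. Each $V_i\cup V_{i+1}$ is independent, because it lies in the common neighbourhood of the triangle $\{i+3,i+5,i+7\}$. Thus every vertex of $V_i$ misses the $D$ vertices of $V_{i-1}\cup V_i\cup V_{i+1}$, and therefore no others. So $G$ is exceptional. ∎

**Proposition 6.** *Let $G$ be locally $k$-partite, where either $k\ge3$ and $|G|\ge kD$, or $k=2$ and $|G|>2D$. Suppose no vertex is $k$-linked to both ends of an edge. Then every maximum independent set $I$ meets every $(k+1)$-clique.*

*Proof.* Put $\alpha=|I|$. If $\alpha=D$, then $G-I$ is $k$-colourable by (F1), and we are done. So assume $\alpha<D$. By (F4), $\alpha\ge(|G|-D)/k$, which gives $\alpha>D/2$ under either hypothesis.

**Step 1: any two vertices $u,v\in I$ are $k$-linked.**

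By (F1), the set $W=N(u)\cap N(v)$ satisfies
$$|W|\ge|G|-\alpha-2(D-\alpha)=|G|-2D+\alpha.$$
If $k=2$, then $|W|>\alpha$, so $W$ contains an edge, as required.

Let $k\ge3$. Choose a $(k-3)$-clique $K\subseteq W$ greedily, and put $L=G[W\cap N(K)]$. Then $|L|\ge D+\alpha>2\alpha$, so $L$ is not bipartite. If $L$ contains a triangle, we are done. Otherwise, let $C$ be a shortest odd cycle of $L$, of length $g\ge5$. By (F2) and (F3),
$$gD\ge(g-2)|L|\ge(g-2)\Bigl(1+\frac{k-1}k\Bigr)D\ge\frac53(g-2)D\ge gD.$$
Equality holds throughout. So $k=3$, $L=G[W]$ and $|W|=5D/3$. By the equality case of (F2), every vertex outside $W$ is adjacent to all of $C$. The vertex $u$ has at least $2D$ neighbours, so it has a neighbour $r\notin W$. Then $C$ lies in the common neighbourhood of the edge $ur$, contrary to (F4).

**Step 2: if a $(k+1)$-clique $Q$ is disjoint from $I$, then every $u\in I$ misses at least two vertices of $Q$.**

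Otherwise $u$ misses exactly one vertex $q\in Q$, and so is $k$-linked to $q$. By maximality of $I$, the vertex $q$ has a neighbour $v\in I$, and $v\ne u$. By Step 1, $u$ is $k$-linked to both ends of the edge $qv$, a contradiction.

**Step 3: no $(k+1)$-clique is disjoint from $I$.**

Suppose $Q=\{q_0,\dots,q_k\}$ is one. If every vertex of $I$ missed at least three vertices of $Q$, then (F2) and (F4) would give
$$(k+1)D\ge|G|+2\alpha>(k+1)D.$$
So some $u\in I$ misses exactly two vertices of $Q$, say $q_0$ and $q_1$.

Let $S_i$ be the set of vertices that miss $q_i$ and no other vertex of $Q$. The sets $S_i$ are pairwise disjoint. Each is independent by (F4), so $|S_i|\le\alpha$. Each is disjoint from $I$ by Step 2.

If $x\in S_0$, then $(Q\setminus\{q_0\})\cup\{x\}$ is a $(k+1)$-clique disjoint from $I$. Step 2 applied to this clique shows that $u$ misses $x$. In the same way $u$ misses all of $S_1$. Hence $|S_0|+|S_1|\le D-\alpha$ by (F1).

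Every vertex outside $\bigcup_iS_i$ misses at least two vertices of $Q$. So (F2) gives
$$(k+1)D\ge2|G|-\sum_{i=0}^k|S_i|\ge2|G|-(D-\alpha)-(k-1)\alpha.$$
This rearranges to
$$2(|G|-kD)+(k-2)(D-\alpha)\le0.$$
Both terms are non-negative. The first is positive if $k=2$, and the second is positive if $k\ge3$. This is a contradiction. ∎

## 4. Deleting an independent set that meets every $(k+1)$-clique

We begin with $3$-colourable graphs, which arise as neighbourhoods in locally tripartite graphs.

**Lemma 7.** *Let $F$ be $3$-colourable with $|F|\ge2D$, and let $J$ be an independent set meeting every triangle of $F$. Then $F-J$ is bipartite.*

*Proof.* Put $L=F-J$, which is triangle-free. If $|J|=D$, then $L$ is a neighbourhood by (F1), and so is bipartite. Assume $|J|<D$, so that $|L|>D$.

Suppose $L$ is not bipartite, and let $C$ be a shortest odd cycle of $L$, of length $g\ge5$. If every vertex of $J$ missed at least two vertices of $C$, then (F2) and (F3) would give
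$$gD\ge(g-2)|L|+2|J|=2|F|+(g-4)|L|>gD.$$
So some $u\in J$ misses at most one vertex of $C$. It misses exactly one, since $F_u$ is bipartite. Write $C=c_0c_1\dots c_{g-1}$, where $u$ misses $c_0$.

Fix a $3$-colouring of $F$, with colours named so that $u$ has colour $0$ and $c_1$ has colour $1$. The path $c_1\dots c_{g-1}$ alternates between colours $1$ and $2$. So $c_{g-1}$ has colour $2$ and $c_0$ has colour $0$.

Let $X=\{u,c_0,c_1,c_{g-1}\}$. No three vertices of $X$ have a common neighbour. Indeed, the two triples containing both $c_1$ and $c_{g-1}$ use all three colours. A common neighbour of either other triple is adjacent to $u$, so it lies in $L$ and forms a triangle with an edge of $C$.

Thus (F2) gives $2|F|\le4D$. This finishes the proof if $|F|>2D$.

Now let $|F|=2D$. Equality in (F2) gives:

(i) every vertex has exactly two neighbours in $X$;

(ii) every vertex of $X$ misses exactly $D$ vertices and has exactly $D$ neighbours.

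By (i) we have $g=5$, since otherwise $u$ would be the only neighbour of $c_3$ in $X$. Since $L$ is triangle-free, (i) also gives:

(iii) every vertex of $L$ that misses $u$ is adjacent to both $c_1$ and $c_4$.

If $c_1$ were adjacent to all of $J$, then by (iii) it would be adjacent to all $D$ vertices missed by $u$. It is also adjacent to $c_2\in N(u)$, contrary to (ii). So some $p\in J$ misses $c_1$. As $p$ also misses $u$, it is adjacent to $c_0$ and $c_4$ by (i), and so has colour $1$. By symmetry, some $q\in J$ has colour $2$.

We claim that every vertex misses at least two vertices of $Y=\{p,q,c_2,c_3\}$. A vertex of $J$ misses $p$ and $q$. A vertex $x$ of $L$ misses one of $c_2,c_3$. If $x$ is adjacent to the other three vertices of $Y$, then it has colour $0$, so it misses $u$. By (iii) it is adjacent to $c_1$ and $c_4$, and then $xc_1c_2$ or $xc_3c_4$ is a triangle in $L$. This proves the claim.

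Moreover, $p$ misses the three vertices $p,q,c_3$ of $Y$, as $p$ and $c_3$ both have colour $1$. So (F2) gives $2|F|+1\le4D$, a contradiction. ∎

**Lemma 8.** *Let $G$ be locally tripartite with $|G|\ge3D$, and let $I$ be an independent set meeting every $4$-clique. Then $G-I$ is $3$-colourable.*

*Proof.* Put $H=G-I$. By (F1) we may assume $|I|<D$, so that $|H|>2D$.

For $x\in V(H)$, the graph $G_x$ is $3$-colourable and has at least $2D$ vertices, and $I\cap N(x)$ meets all its triangles. By Lemma 7, $H_x$ is bipartite. So $H$ is locally bipartite.

Suppose that, within $H$, some vertex is $2$-linked to both ends of an edge. Lemma 4 gives a set $X\subseteq V(H)$ of seven vertices such that $H[X]$ is not $3$-colourable and every vertex of $H$ misses at least three vertices of $X$. Every vertex of $I$ misses at least one vertex of $X$, as $G$ is locally tripartite. Then (F2), applied in $G$, gives
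$$7D\ge3|H|+|I|=|G|+2|H|>7D,$$
a contradiction.

So Proposition 6 applies to $H$ with $k=2$. Let $J$ be a maximum independent set of $H$. Then $L=H-J$ is triangle-free, and $|L|\ge|H|-D>D$. It remains to show that $L$ is bipartite.

For every $u\in I\cup J$, the neighbours of $u$ in $L$ induce a bipartite graph. For $u\in J$ this holds because $H$ is locally bipartite. For $u\in I$, the graph $G_u$ is an induced subgraph of $H$, so $J\cap N(u)$ meets all its triangles. It is $3$-colourable and has at least $2D$ vertices, so Lemma 7 applies.

Suppose $C$ is a shortest odd cycle of $L$, of length $g$. By the previous paragraph, every vertex outside $L$ misses a vertex of $C$. By (F2) and (F3),
$$gD\ge(g-2)|L|+(|G|-|L|)=|G|+(g-3)|L|>gD,$$
a contradiction. ∎

We can now prove a stronger form of the case $a=1$ of Theorem 1.

**Theorem 9.** *Let $k\ge3$ and let $G$ be locally $k$-partite with $|G|\ge kD$.*

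*(a) If an independent set $I$ meets every $(k+1)$-clique, then $G-I$ is $k$-colourable.*

*(b) Unless $k=3$ and $G$ is exceptional, $G-I$ is $k$-colourable for every maximum independent set $I$, and so $G$ is $(k+1)$-colourable.*

*Proof.* For each $k$, part (b) follows from part (a), Lemma 5 and Proposition 6. Part (a) for $k=3$ is Lemma 8. So let $k\ge4$, assume both parts for $k-1$, and let $I$ be as in (a).

Put $H=G-I$. By (F1) we may assume $|I|<D$, so that $|H|>(k-1)D$.

Let $x\in V(H)$. The graph $G_x$ is $k$-colourable, hence locally $(k-1)$-partite, and it has at least $(k-1)D$ vertices. The independent set $I\cap N(x)$ meets all its $k$-cliques. By part (a) for $k-1$, the graph $H_x$ is $(k-1)$-colourable.

Thus $H$ is locally $(k-1)$-partite. It is not exceptional, since $|H|>3D$. By part (b) for $k-1$, it is $k$-colourable. ∎

## 5. Proof of Theorem 1

Put $D=|G|-\delta(G)$, so that $|G|\ge\ell D$. Suppose $\chi(G)\ge\ell+2$.

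We claim that for each $0\le j\le\ell-3$ there is a $j$-clique $K$ with $\chi(G_K)\ge\ell-j+2$. For $j=0$ take $K=\varnothing$. Given such a clique with $j<\ell-3$, put $k=\ell-j\ge4$. Then $|G_K|\ge kD$ and $\chi(G_K)\ge k+2$, so $G_K$ is not locally $k$-partite, by Theorem 9(b). Hence some $w\in N(K)$ has $\chi(G_{K\cup\{w\}})\ge k+1$. This proves the claim.

We obtain a clique $K$ of size $\ell-3=a+b-4$ with $\chi(G_K)\ge5$.

If $b\ge4$, take $A\subseteq K$ with $|A|=a$. Then $G_A$ contains $K_{b-4}+G_K$, which is not $b$-colourable. This is a contradiction.

So $b=3$ and $K=\{w_1,\dots,w_{a-1}\}$. The graph $G_K$ is locally tripartite and has at least $3D$ vertices, so it is exceptional by Theorem 9(b). Each of its vertices already misses $D$ vertices inside $G_K$, and so is adjacent to every vertex outside $G_K$.

Let $M_i$ be the set of vertices missed by $w_i$. The sets $N(K),M_1,\dots,M_{a-1}$ cover $V(G)$. We have $|N(K)|=3D$, $|M_i|\le D$ and $|G|\ge(a+2)D$. So these sets partition $V(G)$, and each $M_i$ has size $D$.

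An edge inside $M_i$ would form an $a$-clique with $K\setminus\{w_i\}$. The common neighbourhood of this clique would contain $G_K$, which is not $3$-colourable. Hence $M_i$ is independent, and by (F1) it is joined to all other vertices. Therefore $G$ is a regular blow-up of $K_{a-1}+\overline{C_9}$.

For the second assertion we use the following observation.

> $(*)$ If $F$ is locally $b$-partite, then every blow-up of $K_{a-1}+F$ is $a$-locally $b$-partite.

An $a$-clique of $K_{a-1}+F$ meets $F$ in a $j$-clique $Q$ with $j\ge1$. Its common neighbourhood is $K_{j-1}+F_Q$, which is $b$-colourable by (F4). Blowing up preserves this property, so $(*)$ holds.

The graph $\overline{C_9}$ has chromatic number $5$ and is locally tripartite by (4). So every blow-up of $K_{a-1}+\overline{C_9}$ lies in $\mathcal F_{a,3}$ and has chromatic number $a+4=\ell+2$. Suppose the blow-up is regular, with every vertex missing exactly $D$ vertices. The classes of $K_{a-1}$ then have size $D$, and any three consecutive classes of $\overline{C_9}$ have total size $D$. So the order is $(a+2)D=\ell D$ and the degree is $(\ell-1)D$. ∎

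## 6. Proof of Theorem 3

We build a triangle-free graph $L$ and attach an independent set whose vertices have bipartite neighbourhoods in $L$. Illingworth's graph $T_0$ in [5] has the same general form. Our $L$ resembles the Vega graphs of Brandt and Pisanski [3], and the colouring argument was suggested by Youngs's work on quadrangulations of the projective plane [8]. No result from these papers is needed.

**Construction.** Throughout, $i,j,h$ denote the three elements of $\{1,2,3\}$ in any order. The graph $L$ has the $17$ vertices
$$x_i,\quad x_i',\quad y_i,\quad z_{ij},\quad w,\quad w',$$
where $z_{ij}$ and $z_{ji}$ are different vertices. Its edges are
$$x_iy_j,\quad wy_i,\quad z_{ij}x_i,\quad z_{ij}y_i,\quad z_{ij}z_{ji},\quad x_ix_i',\quad ww'.$$
Form $F$ from $L$ by adding an independent set $U$ of seven vertices:

* a vertex $u_0$, adjacent to all of $L$ except the six vertices $z_{ij}$;
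* for each ordered pair $(i,j)$, a vertex $u_{ij}$, adjacent to all of $L$ except $y_i$, $y_j$ and $z_{ij}$.

**$F$ is locally bipartite.** The neighbourhood of $u_0$ is bipartite, with $\{x_1,x_2,x_3,w\}$ as one class. So any triangle of $L$ contains some $z_{ij}$. But the neighbourhood of $z_{ij}$ in $L$ is the independent set $\{x_i,y_i,z_{ji}\}$. Hence $L$ is triangle-free.

It follows that the neighbourhood in $F$ of a vertex of $L$ is the union of an independent subset of $L$ and a subset of $U$. It is therefore bipartite.

Apart from the four leaves $x_1',x_2',x_3',w'$ of $L$, the neighbourhood of $u_{ij}$ is the union of the independent sets
$$\{x_i,\,x_j,\,w,\,z_{hi},\,z_{hj}\}\quad\text{and}\quad\{x_h,\,y_h,\,z_{ih},\,z_{jh},\,z_{ji}\}.$$
Adding leaves preserves bipartiteness, so this neighbourhood is bipartite too.

**$F$ has chromatic number $5$.** Five colours suffice: two for $N(u_0)$, two for the matching on the vertices $z_{ij}$, and one for $U$.

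Suppose $F$ has a $4$-colouring. The vertices $x_i$, $y_i$ and $w$ are adjacent to $u_0$, so only three colours are available to them. We claim that, for some $i\ne j$, the vertices $x_i,x_j$ have the same colour and the vertices $y_i,y_j$ have the same colour.

The vertices $y_1,y_2,y_3$ are adjacent to $w$, so they use at most two colours. If they use one colour, then $x_1,x_2,x_3$ all avoid it, and two of them agree. Otherwise, say $y_i$ and $y_j$ agree and $y_h$ differs. Then each of $x_i,x_j$ is adjacent to both of these colours, so both receive the third. This proves the claim.

For this pair, the colours of $x_i$ and $y_i$ differ, because $x_iy_j$ is an edge. The adjacent vertices $z_{ij}$ and $z_{ji}$ both avoid these two colours. So $x_i,y_i,z_{ij},z_{ji}$ receive four different colours. All four are adjacent to $u_{jh}$, a contradiction.

**The blow-up.** Blow up $F$ as in the table. The degree bounds count only the classes whose size is given as a multiple of $t$.

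| Vertex | Number of such vertices | Class size | Degree is at least |
|---|---|---|---|
| $x_i$ | 3 | $6t$ | $30t+t$ |
| $w$ | 1 | $9t$ | $30t+t$ |
| $x_i'$ | 3 | $t$ | $30t+6t$ |
| $w'$ | 1 | $t$ | $30t+9t$ |
| $y_i$ | 3 | $1$ | $10t+12t+9t$ |
| $z_{ij}$ | 6 | $1$ | $25t+6t$ |
| $u_{ij}$ | 6 | $5t$ | $18t+9t+4t$ |
| $u_0$ | 1 | $1$ | $18t+9t+4t$ |

For example, $y_i$ is adjacent to $u_{jh},u_{hj},x_j,x_h$ and $w$. The vertex $z_{ij}$ is adjacent to $x_i$ and to the five vertices of $U\setminus\{u_0,u_{ij}\}$.

The resulting graph is locally bipartite and $5$-chromatic. It has $61t+10$ vertices and minimum degree at least $31t$, which exceeds half its order when $t\ge11$.

For general $a$, join this graph to a complete $(a-1)$-partite graph with parts of size $D=30t+10$. By $(*)$ the result lies in $\mathcal F_{a,2}$. It has chromatic number $a+4=\ell+3$, and every vertex misses at most $D$ vertices. As $t\to\infty$, its order divided by $D$ tends to $a-1+61/30=\ell+1/30$. This gives the stated lower bound. ∎

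## References

1. P. Allen, J. Böttcher, S. Griffiths, Y. Kohayakawa and R. Morris, The chromatic thresholds of graphs, *Adv. Math.* 235 (2013), 261–295.
2. B. Andrásfai, P. Erdős and V. T. Sós, On the connection between chromatic number, maximal clique and minimal degree of a graph, *Discrete Math.* 8 (1974), 205–218.
3. S. Brandt and T. Pisanski, Another infinite sequence of dense triangle-free graphs, *Electron. J. Combin.* 5 (1998), R43.
4. J. Hu, Y. Hong, M. Ma, Q. Liu and L. Zhang, Sharp minimum-degree thresholds and stability for clique joins of odd cycles, arXiv:2611.37020 (2026).
5. F. Illingworth, The chromatic profile of locally colourable graphs, *Combin. Probab. Comput.* 31 (2022); arXiv:2102.05522.
6. F. Illingworth, The chromatic profile of locally bipartite graphs, *J. Combin. Theory Ser. B* 156 (2022); arXiv:2012.10409.
7. T. Łuczak and S. Thomassé, Coloring dense graphs via VC-dimension, arXiv:1007.1670 (2010).
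8. D. A. Youngs, 4-chromatic projective graphs, *J. Graph Theory* 21 (1996), 219–227.
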